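\documentclass[reprint,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact scaling and renormalization of the polarization amplitude
  in weakly disordered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the polarization-based scaling theory of Het\'enyi, Parlak,
and Yahyavi for a weakly disordered ring.  When the disorder strength
$W$ vanishes at fixed $W^2L$, the density of an eigenstate converges
to an explicitly weighted exponential of a Brownian bridge.  The
weight is that of the $H^{2|2}$ sigma model.  This answers a question
of Ducatez and corrects the form he expected.  We prove that the
resulting scaling function of the polarization amplitude is strictly
increasing.  In this regime the renormalization step is therefore $W'
= \sqrt{2}\,W$, and there is no fixed point.  The cumulant exponents,
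previously estimated as $3.5$ and $7$, are $4$ and $8$.  In any
dimension $d$, for sizes that are powers of two, we show that the
multiplier of the clean fixed point is $2^{1-d/2}[1+(\ln 2+o(1))/\ln
  L]$.  For large systems zero disorder is thus marginally repulsive in
two dimensions and attractive in three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The dependence of Anderson localization on dimension is usually
discussed through the scaling theory of Abrahams {\it et
  al.}~\cite{Abrahams79} (G4), which follows a conductance as the
system grows.  The modern theory of
polarization~\cite{King-Smith93,Resta98,Resta99} (MTP) supplies
another variable, the polarization amplitude.  It is defined under
periodic boundary conditions, and its modulus is near one for a
localized state and near zero for a uniformly spread one.

Het\'enyi, Parlak, and Yahyavi~\cite{Hetenyi21} (HPY) based a scaling
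relation and a renormalization scheme on this amplitude, and applied
both to disordered systems numerically.  In one dimension (1D) their
flow ran to infinite disorder, and the second and fourth cumulants of
the position diverged with exponents $\beta\approx3.5$ and
$\gamma\approx7$.  In two dimensions (2D) an attractive fixed point
remained at positive disorder for every size studied, while in three
dimensions (3D) it moved to zero.  Recent work~\cite{Hetenyi26}
extends the numerics to energy-resolved and many-body quantities.

In this paper we treat the scheme analytically.  Our main result is
the law of the eigenstates of a weakly disordered ring, for any ratio
of its length to the localization length.  From it we obtain the
scaling function of the amplitude, the exponents, and the flow.  We
also linearize the flow at zero disorder in every dimension, which
shows that 2D and 3D differ there.

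The closest earlier results concern open chains.  Kritchevski,
Valk\'o, and Vir\'ag~\cite{KVV12} found the diffusion limit of the
transfer matrix.  Rifkind and Vir\'ag~\cite{Rifkind18} showed that an
eigenstate is the exponential of a Brownian motion with a tent-shaped
drift, and Dumaz and Labb\'e~\cite{Dumaz21} treated the continuum
model.  Ducatez~\cite{Ducatez17} posed the periodic case and suggested
a tent plus a Brownian bridge.  The true law turns out to be
different.  In the physics literature the density correlations of the
infinite chain go back to Berezinskii and
Gogolin~\cite{Berezinskii74,Gogolin76}, and currents and level
curvatures of rings were studied in Refs.~\cite{Kolokolov93,Titov97}.

The weight we find is that of the $H^{2|2}$ sigma
model~\cite{Zirnbauer91,Disertori10}, whose continuum limit on a
circle was studied by Rapenne and Sabot~\cite{Rapenne23}.  This model
is generally regarded as an analog of the Anderson
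model~\cite{Sabot26}.  On the ring the relation is exact.  Recent
preprints report localization in 2D~\cite{OpenAI2} and delocalization
for $d\geq3$~\cite{OpenAI3,Yang26}.  They do not concern the HPY map,
and we do not use them.

Section \ref{sec:bckgrnd} recalls the HPY scheme and section
\ref{sec:models} specifies the Hamiltonian.  The law of the
eigenstates is derived in section \ref{sec:ring} and the exponents in
section \ref{sec:Widom}.  Section \ref{sec:renorm} determines the flow
in 1D, section \ref{sec:clean} treats the clean fixed point in all
dimensions, and section \ref{sec:cnclsns} concludes.

\section{Background and Motivation}
\label{sec:bckgrnd}

Let $\psi_n$ be the normalized single-particle eigenstates of a
periodic lattice with $L^d$ sites, with energies $E_n$.  Their
polarization amplitudes are
\begin{equation}
  Z_q^{(n)} = \sum_x |\psi_n(x)|^2 e^{2\pi i q x_1/L},
  \qquad q=1,2,\dots
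\end{equation}
HPY give all states equal weight.  As in Ref.~\cite{Hetenyi26}, we
take the modulus before averaging,
\begin{equation}
  \bar Z_q(W,L) = L^{-d}\,\E\sum_n |Z_q^{(n)}|,
\end{equation}
where $\E$ denotes the expectation.  One renormalization step sends
$W$ to the solution $W'$ of
\begin{equation}
  \label{eqn:RG}
  \bar Z_1(W',L/2) = \bar Z_1(W,L).
\end{equation}
If there are several solutions we take the smallest.

Cumulants are finite differences of $\ln\bar Z_q$,
\begin{align}
  \label{eqn:chi}
  \chi^{(2)} &= -2\,(L/2\pi)^2\ln\bar Z_1, \nonumber\\
  \chi^{(4)} &= (L/2\pi)^4\,(2\ln\bar Z_2-8\ln\bar Z_1).
\end{align}
The exponents are defined by $\chi^{(2)}\propto W^{-\beta}$ and
$\chi^{(4)}\propto W^{-\gamma}$.  The HPY relation
$\gamma\delta=\beta(\delta+2)$, with their value $\delta=2$, predicts
$\gamma=2\beta$ but fixes neither exponent.

Two properties are needed for this scheme to be a scaling theory in
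the sense of G4.  The amplitude should depend on $W$ and $L$ through
one variable, and it should be monotonic in that variable, so that
$1-\bar Z_1$ can stand in for the Thouless number.  HPY supported this
replacement with a numerical plot.  Below we prove both properties for
the weakly disordered ring.

\section{Models}
\label{sec:models}

We study the Anderson Hamiltonian with unit hopping,
\begin{equation}
  H = H_0+WV
  = -\sum_{\langle xy\rangle}(c_x^\dagger c_y+\mbox{H.c.})
  + W\sum_x \xi_x\hat n_x .
\end{equation}
The $\xi_x$ are independent standard normal variables, as in HPY.  In
sections \ref{sec:ring}--\ref{sec:renorm}, where $d=1$, any common
density with zero mean, unit variance, and finite third moment may be
used instead.  The discriminant of $H$ is a nonzero polynomial in the
$\xi_x$.  Hence the spectrum is almost surely simple for each $W>0$,
and $\bar Z_q$ is continuous in $W>0$.

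In 1D the {\it scaling limit} will mean
\begin{equation}
  \label{eqn:limit}
  L\to\infty,\qquad W^2L/8\to\tau\in[0,\infty).
\end{equation}
At energy $-2\cos k$ the weak-disorder localization length is
$8\sin^2k/W^2$, so the length of the ring in this unit is
$s(k)=\tau/\sin^2k$.

\section{Distribution of the position on a disordered ring}
\label{sec:ring}

We state the result first.  Let $b$ be a standard Brownian bridge on
$[0,1]$, viewed as a function on the circle.  For $s\geq0$ put
$u=2\sqrt s\,b$ and
\begin{equation}
  N=\int_0^1e^{u}dt,\quad A=\int_0^1e^{-2u}dt,\quad\rho=e^u/N,
\end{equation}
and define the average
\begin{equation}
  \label{eqn:avg}
  \langle G\rangle_s=e^{-s/2}\,\E\big[A^{1/2}G(u)\big].
\end{equation}
Let $\rho_n$ be the probability measure with weight $|\psi_n(x)|^2$ at
$t=x/L$.  Then, for every bounded continuous $f$ (with the weak
topology on measures), in the scaling limit
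\begin{equation}
  \label{eqn:law}
  \frac1L\,\E\sum_nf(E_n,\rho_n)\to
  \int_0^\pi\frac{dk}{\pi}\big\langle Nf(-2\cos k,\rho)\big\rangle_{s(k)}.
\end{equation}
In particular $\bar Z_q(W,L)-\Phi_q(W^2L/8)\to0$, uniformly for
bounded $W^2L$, where
\begin{align}
  \label{eqn:Phi}
  \Phi_q(\tau)&=\int_0^\pi\frac{dk}{\pi}\,F_q(\tau/\sin^2k),\nonumber\\
  F_q(s)&=\Big\langle\Big|\int_0^1e^{2\pi iqt+u(t)}dt\Big|\Big\rangle_s .
\end{align}
The proof has four steps.  We take $\tau>0$ until the last one.

The first step is the diffusion limit of the transfer matrix, which is
due to Ref.~\cite{KVV12}.  Fix $k\in(0,\pi)$, $k\neq\pi/2$, and write
the energy as $-2\cos(k+\lambda/L)$.  Let $e_x=(\cos kx,\sin kx)$, let
$J$ be the rotation by $\pi/2$, and define $y_x\in\mathbb R^2$ by
$\psi(x)=e_x\cdot y_x$ and $\psi(x-1)=e_{x-1}\cdot y_x$.  The
eigenvalue equation becomes
\begin{align}
  y_{x+1}-y_x={}&\Big(\frac{W\xi_x}{2\sin k}-\frac\lambda L+O(L^{-2})\Big)
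  \nonumber\\
  &\times(J+\sigma_x\cos2kx-\sigma_z\sin2kx)\,y_x ,
\end{align}
where $\sigma_x,\sigma_z$ are Pauli matrices.  The propagator of this
recursion converges in law to the solution of
\begin{align}
  \label{eqn:Y}
  dY^\lambda=\big[&J(\sqrt{2s}\,dB_0-\lambda\,dt)\nonumber\\
  &+\sqrt s\,(\sigma_zdB_1+\sigma_xdB_2)\big]Y^\lambda,
\end{align}
with $Y^\lambda(0)=1$, $s=s(k)$, and independent Brownian motions
$B_j$.  At $\lambda=0$ this is the functional central limit theorem
for a linear recursion~\cite{Kurtz91}.  By the Skorokhod
representation we may take the convergence to be almost sure and
uniform in $t$.  Variation of constants, averaging of the oscillating
terms, and Gronwall's inequality then extend it to all complex
$\lambda$, locally uniformly.

Conjugation by a rotation merely rotates the pair $(dB_1,dB_2)$.  For
fixed real $\lambda$ we can therefore write
$Y^\lambda(t)=e^{(\sqrt{2s}B_0(t)-\lambda t)J}M(t)$.  Here $M$ is
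independent of $B_0$ and obeys, with rotated noises, the It\^o
equation
\begin{equation}
  \label{eqn:M}
  dM=\sqrt s\,(\sigma_zdB_1+\sigma_xdB_2)M+sM\,dt .
\end{equation}
We write $R_s=\ln\|M(1)\|$.  This is the radial part of a hyperbolic
Brownian motion at a time proportional to $s$, and its law has no
atoms.

The second step imposes periodicity.  Along a subsequence on which
$-kL\to\alpha$ modulo $2\pi$, the condition becomes
\begin{equation}
  \label{eqn:bc}
  e^{\alpha J}Y^\lambda(1)v=v,\qquad|v|=1.
\end{equation}
The associated density $\rho_v$ is proportional to
$|Y^\lambda(t)v|^2$.  For $f\geq0$ let $I(f)$ be the expected sum of
$f(\rho_v)$ over the solutions with $0<\lambda<2\pi$, counting $\pm v$
once.  A fixed $\lambda$ is almost surely not a solution, since
$B_0(1)$ has a density.

The families $e^{atJ}Y^{\lambda+a}(t)$ and $Y^\lambda(t)$ have the
same law.  Changing $\alpha$ thus only translates the solutions in
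$\lambda$, and their intensity is $2\pi$-periodic.  It follows that
$I(f)$ does not depend on $\alpha$, and we may average over $\alpha$.
By analyticity, $Y^\lambda(1)$ is a rotation only for a discrete set
of $\lambda$.  So for almost every $\alpha$, and by translation for
every $\alpha$, almost surely no $\lambda$ makes $e^{\alpha
  J}Y^\lambda(1)$ the identity.

When $Y^\lambda(1)$ is not a rotation, exactly two directions $v$ have
$|Y^\lambda(1)v|=1$.  Each solves Eq. (\ref{eqn:bc}) for one value
$\alpha(\lambda)$.  We differentiate Eq. (\ref{eqn:bc}) using
$\partial_\lambda Y(1)=-Y(1)J\int_0^1Y^TY\,dt$, and take the scalar
product with $Jv$.  The terms in $dv/d\lambda$ cancel because $\det
Y=1$, which leaves
\begin{equation}
  \frac{d\alpha}{d\lambda}=\int_0^1|Y^\lambda(t)v|^2dt .
\end{equation}
Changing variables from $\alpha$ to $\lambda$ now gives
\begin{equation}
  \label{eqn:I}
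  I(f)=\E\sum_{v:\,|M(1)v|=1}Nf(\rho),\qquad e^{u(t)}=|M(t)v|^2 .
\end{equation}

The third step evaluates this sum by the Kac-Rice formula.  For
$v=(\cos\theta,\sin\theta)$, $0\leq\theta<\pi$, let $P=|Mv|^2$ and
$Q=Mv\cdot MJv$.  Equation (\ref{eqn:M}) and $\det M=1$ give
\begin{align}
  dP&=2\sqrt s\,P\,db_1+4sP\,dt,\nonumber\\
  dQ&=2\sqrt s\,(Q\,db_1+db_2)+4sQ\,dt,
\end{align}
with independent Brownian motions $b_1,b_2$.  Since $u=\ln P$ and
$\partial_\theta u=2Q/P$,
\begin{equation}
  du=2\sqrt s\,db_1+2s\,dt,\qquad
  d(\partial_\theta u)=4\sqrt s\,e^{-u}db_2 .
\end{equation}
Thus $u(1)$ is normal with mean $2s$ and variance $4s$.  Given the
path $u$, the derivative $\partial_\theta u(1)$ is a centered normal
variable, with mean modulus $4\sqrt{2sA/\pi}$.  Changing variables
from $\theta$ to $a=u(1)$ yields
\begin{equation}
  \label{eqn:KR}
  \E\!\!\sum_{\theta:\,u(1)=a}\!\!G(u)
  =2e^{-(a-2s)^2/8s}\,\E\big[A^{1/2}G\,\big|\,u(1)=a\big]
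\end{equation}
for almost every $a$.  The sum has two terms if $|a|<2R_s$ and none if
$|a|>2R_s$.  Both sides are therefore continuous in $a$ for bounded
continuous $G$, and the identity holds for every $a$.  By monotone
approximation it holds for all $G\geq0$.

At $a=0$ the conditioned path is the bridge $2\sqrt s\,b$, so the
right-hand side is $2\langle G\rangle_s$.  Hence $\langle1\rangle_s=1$
and $I(f)=2\langle Nf(\rho)\rangle_s$.  The cyclic shift $u\to
u(\cdot+t_0)-u(t_0)$ preserves the bridge and multiplies $A^{1/2}$ by
$e^{u(t_0)}$.  Consequently the law $\langle N\,\cdot\,\rangle_s$ of
$\rho$ is invariant under rotations of the circle, and
\begin{equation}
  \label{eqn:cyc}
  \langle Nf(\rho)\rangle_s=\langle f(\rho)\rangle_s
  \quad\mbox{for rotation invariant }f .
\end{equation}
In particular $\langle N\rangle_s=1$.

The fourth step returns to the lattice.  Eigenvalues are the points
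where the transfer matrix of the ring has trace $2$.  By Hurwitz's
theorem each solution of Eq. (\ref{eqn:bc}) is a limit of lattice
eigenvalues.  The fixed vector $v$ is unique up to sign, so the
lattice initial data converge to it.  As $(e_x\cdot y)^2$ averages to
$|y|^2/2$, we have $\rho_n\to\rho_v$.

Now let $0\leq f\leq1$.  A given state satisfies $0<\lambda_n<2\pi$
for a set of $k$ of measure at most $2\pi/L$.  Therefore
\begin{equation}
  \frac1L\,\E\sum_nf\geq\int_0^{\pi-2\pi/L}\frac{dk}{2\pi}\,
  \E\!\!\sum_{0<\lambda_n<2\pi}\!\!f .
\end{equation}
By Fatou's lemma, the lower limit of the left-hand side of
Eq. (\ref{eqn:law}) is at least its right-hand side.  The same holds
for $1-f$, and both sides equal one for $f=1$.  This proves
Eq. (\ref{eqn:law}) for $\tau>0$.  For $\tau=0$ we have
$Y^\lambda=e^{-\lambda tJ}$, every density is flat, and the trace
condition has one double root per period.  The same argument applies
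with windows of length $2\pi m$, letting $m\to\infty$ at the end.

The result can be compared with the suggestion in section 2.4 of
Ref.~\cite{Ducatez17}.  By the Cameron-Martin formula, a bridge plus a
tent with uniformly distributed apex has a weight proportional to
$\int_0^1e^{c[u(t)-u(t+1/2)]}dt$.  This is constant on paths of period
$1/2$.  The true weight $NA^{1/2}$ equals one for constant paths, and
exceeds one for all others by H\"older's inequality.  Both weights are
continuous and the bridge has full support, so the laws differ for
every $s>0$.

The $H^{2|2}$ field~\cite{Disertori10} with coupling $\kappa$ on a
cycle of $n$ sites, pinned at $u_0=0$, has a density proportional to
\begin{equation}
  e^{-\kappa\sum_j[\cosh(u_{j+1}-u_j)-1]}
  \Big(\sum_je^{-u_j-u_{j+1}}\Big)^{1/2}.
\end{equation}
The second factor comes from the sum over spanning trees.  For
$\kappa=n/4s$ its continuum form is Eq. (\ref{eqn:avg}).

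\section{Widom scaling on the disordered ring}
\label{sec:Widom}

We now take the scaling limit and then let $\tau\to\infty$.  In this
order of limits we will show that
\begin{equation}
  \label{eqn:exps}
  W^4\chi^{(2)}\to24\,\zeta(3),\qquad W^8\chi^{(4)}\to c_4,
\end{equation}
with $1632\,\zeta(3)^2\leq c_4<\infty$.  Hence $\beta=4$ and
$\gamma=8$.

We measure position in localization lengths, $x=st\in(-s/2,s/2]$.
Then $r=u/2$ is a bridge of length $s$.  On $[0,s]$ its covariance is
$C_s(x,x')=\min(x,x')-xx'/s$.  Let $\rho_s(x)=e^{2r(x)}/\int
e^{2r}dx$.  We first show that
\begin{equation}
  \label{eqn:tail}
  \langle\rho_s(x)\rangle_s\leq\mathrm{const}\cdot e^{-|x|/4},
  \qquad s\geq2 .
\end{equation}
By symmetry take $x\geq0$, and let $o_y$ be the oscillation of $r$ on
the arc $[y,y+1]$.  The normalizing integral exceeds both $e^{-2o_0}$
and $e^{2r(x)-2o_x}$, so
\begin{align}
  \rho_s(x)&\leq e^{r(x)/2+2o_0+2o_x},\nonumber\\
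  A^{1/2}&\leq s^{-1/2}\sum_{0\leq j\leq s}e^{-2r(j)+2o_j}.
\end{align}
Weighting the bridge by $e^{r(x)/2-2r(j)}$ shifts it by a function of
slope at most $5/2$.  The oscillations therefore contribute only a
bounded factor.  Including $e^{-s/2}$, the Gaussian average of the
$j$th term has the exponent
\begin{equation}
  -2z^2/s-C_s(j,x)+C_s(x,x)/8,\qquad z=|j-s/2| .
\end{equation}
Concavity in $j$ gives $C_s(j,x)\geq x/2-xz/s$, and $xz/s\leq
z^2/s+x/8$.  The exponent is thus at most $-z^2/s-x/4$, and summing
over $j$ proves Eq. (\ref{eqn:tail}).

Next we condition on $r$ in $[-T,T]$ and keep only the complementary
arc in $A$.  This arc has length $s'=s-2T$ and increment
$c=r(-T)-r(T)$.  By Eq. (\ref{eqn:KR}) with $G=1$, the conditional
mean of $e^{-s/2}A^{1/2}$ is at least
\begin{equation}
  (s'/s)^{1/2}\,e^{-s/2-2r(T)+(c-s')^2/2s'}\,
  \mathrm{Prob}(R_{s'}>|c|).
\end{equation}
Since $R_{s'}$ dominates a normal variable with mean and variance
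$s'$, this tends to $e^{-T-r(T)-r(-T)}$.  That is the Girsanov density
of a unit downward drift on both sides of the origin.  The unweighted
bridge converges on $[-T,T]$ to a two-sided Brownian motion $B$.
Scheff\'e's lemma and Eq. (\ref{eqn:tail}) then show that $\rho_s$
converges in law to
\begin{equation}
  \rho_\infty(x)\propto e^{2B(x)-2|x|},
\end{equation}
the shape known for long open chains~\cite{Rifkind18,Dumaz21}.  The
averages of its central moments $\mu_n$ converge as well.

For any probability density, the modulus of the Fourier transform at
wave number $K$ is $1-K^2\mu_2/2+K^4\mu_4/24+O(K^6\mu_6)$, with a
universal constant.  We use this with $K=2\pi q/s$ and
Eq. (\ref{eqn:cyc}), and average over $k$.  This gives
\begin{equation}
  \label{eqn:lnPhi}
  \ln\Phi_q=-\frac{(2\pi q)^2\bar\mu_2}{2\tau^2}
  +\frac{(2\pi q)^4(\bar\mu_4-3\bar\mu_2^2)}{24\tau^4}+O(\tau^{-6}).
\end{equation}
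Here $\bar\mu_n=\int_0^\pi\langle\mu_n\rangle_{s(k)}\sin^{2n}k\,dk/\pi$
does not depend on $q$.  As $\tau\to\infty$, $\bar\mu_2\to\frac38\E\mu_2$
and $\bar\mu_4\to\frac{35}{128}\E\mu_4$, where the expectations refer
to $\rho_\infty$.  Substitution in Eq. (\ref{eqn:chi}) gives the limits
$24\,\E\mu_2$ and
\begin{equation}
  c_4=1120\,\E\mu_4-1728\,(\E\mu_2)^2 .
\end{equation}

It remains to evaluate $\E\mu_2$ and bound $\E\mu_4$.  Let $X$ have
the density $p(x)=\E\rho_\infty(x)$.  On the unit circle
$N\rho(0)=1$.  By rotation invariance, the origin under
$\langle\cdot\rangle_s$ is therefore itself a point drawn from $\rho$.
Hence $X$ is distributed as the difference of two points drawn from
the same $\rho_\infty$, and
\begin{equation}
  \label{eqn:X}
  \E X^2=2\E\mu_2,\quad\E X^4=2\E\mu_4+6\E\mu_2^2\leq8\E\mu_4 .
\end{equation}

The function $p$ is the Berezinskii-Gogolin
correlator~\cite{Berezinskii74,Gogolin76}.  We recover it by the known
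Liouville method~\cite{Kolokolov93,Comtet97}.  Dufresne's
identity~\cite{Dufresne90} states that $\int_0^\infty e^{2B-2x}dx$ is
distributed as $1/2\epsilon$, with $\epsilon$ a unit exponential
variable.  Its Laplace transform at $z^2/2$ is $zK_1(z)$.  We write the
inverse normalization of $\rho_\infty$ as $\int_0^\infty
z\,e^{-z^2\int e^{2r}/2}dz$ and apply the identity to the two
half-lines outside $[0,x]$.  Removing the drift on $[0,x]$ by
Girsanov's formula, the Feynman-Kac formula gives
\begin{equation}
  p(x)=(\phi,e^{-|x|\mathcal H}\phi),\quad
  \mathcal H=\tfrac12(-\partial_y^2+e^{2y}+1),
\end{equation}
in $L^2(dy)$, with $z=e^y$ and $\phi=z^2K_1(z)=\mathcal H[zK_0(z)]$.

The eigenfunctions $K_{i\omega}(z)$ of $\mathcal H$ have eigenvalues
$(1+\omega^2)/2$ and spectral weight $2\pi^{-2}\omega\sinh\pi\omega$.
Also $\int_0^\infty K_0K_{i\omega}dz=\pi^2/4\cosh^2(\pi\omega/2)$.
Thus
\begin{align}
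  \E X^2&=4(zK_0,\mathcal H^{-1}zK_0)
  =\pi^2\!\int_0^\infty\!\!
  \frac{\omega\sinh\pi\omega\,d\omega}{(1+\omega^2)\cosh^4\frac{\pi\omega}2}
  \nonumber\\
  &=2\pi\int_0^\infty\frac{(1-\omega^2)\,d\omega}
  {(1+\omega^2)^2\cosh^2\frac{\pi\omega}2}=2\zeta(3).
\end{align}
The last equality is Jensen's integral
$(n-1)\zeta(n)=\frac\pi2\int_{-\infty}^\infty
(\frac12+it)^{1-n}\cosh^{-2}(\pi t)\,dt$ at $n=3$.  Since $p$ is a
mixture of two-sided exponentials, $\E X^4\geq6(\E X^2)^2$.  Equation
(\ref{eqn:X}) now gives $\E\mu_2=\zeta(3)$ and
$\E\mu_4\geq3\zeta(3)^2$, which proves Eq. (\ref{eqn:exps}).  The HPY
relation $\gamma=2\beta$ holds, while their fitted values lie below
the asymptotic ones.

\section{Real-space renormalization in one dimension}
\label{sec:renorm}

We show that $F_q$, and with it $\Phi_q$, is strictly increasing.  The
statement is suggested by Poudevigne's monotonicity theorem for the
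$H^{2|2}$ model on finite graphs~\cite{Poudevigne24} (see also
Ref.~\cite{Huang}).  We need a strict, complex-valued, continuum
version, and derive it directly.

Define the probability measure $d\nu=e^{-2u}dt/A$, and put
\begin{equation}
  \nu_t=\nu([0,t]),\quad h(t)=t-\nu_t,\quad C(t,t')=\min(t,t')-tt' .
\end{equation}
Let $g$ be a continuous vector-valued function, $G=\int ge^udt$, and
let $\varphi$ be smooth with bounded first and second derivatives.  We
claim that
\begin{align}
  \label{eqn:mono}
  \frac{d}{ds}\langle\varphi(G)\rangle_s
  =2\Big\langle\iint&\big[C(t,t')+h(t)h(t')\big]e^{u(t)+u(t')}\nonumber\\
  &\times g(t)^T\varphi''(G)\,g(t')\,dt\,dt'\Big\rangle_s .
\end{align}
The kernel in brackets is positive, so the right-hand side is
nonnegative for convex $\varphi$.

Let $\D$ denote the derivative of a functional of $u$ in the direction
$h$.  The key fact is that
\begin{equation}
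  \label{eqn:div}
  \E[\D F]=0
\end{equation}
for the unweighted bridge.  Here $F$ is any continuously
differentiable functional which, with its derivative, grows at most
exponentially in $\max|u|$.

To prove this, replace $u$ by its linear interpolation between the
points $j/n$.  Let $u_j$ be the nodal values, $\omega_j$ the integral
of $e^{-2u}$ over the $j$th interval, and $h_j=h(j/n)$.  Then
$\omega_j(u_j-u_{j-1})=(e^{-2u_{j-1}}-e^{-2u_j})/2n$ telescopes, so
\begin{equation}
  \sum_j(u_j-u_{j-1})(h_j-h_{j-1})=0 .
\end{equation}
The vector field $(h_j)$ thus leaves the Gaussian density of the $u_j$
unchanged.  Its divergence is
\begin{equation}
  \frac1A\sum_j\Big[\nu_{j/n}\frac{\partial\omega_{j+1}}{\partial u_j}
  -(1-\nu_{j/n})\frac{\partial\omega_j}{\partial u_j}\Big].
\end{equation}
The derivatives of $\omega_j$ with respect to its two end values lie
in $[-2\omega_j,0]$ and equal $-\omega_j(1+o(1))$, uniformly in $j$.
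The divergence is therefore bounded by $2$ in modulus and tends to
$\int(1-2\nu_t)d\nu=0$.  Integration by parts and dominated
convergence give Eq. (\ref{eqn:div}).

Put $m=\int t\,d\nu$ and $a=\int h\,d\nu=m-\frac12$.  Since $\D
A^{1/2}=-aA^{1/2}$, Eq. (\ref{eqn:div}) implies $\langle\D
F\rangle_s=\langle aF\rangle_s$.  Applying this to $F=\D f$ and to
$F=af$, with $f=\varphi(G)$, we find
\begin{equation}
  \label{eqn:null}
  \big\langle\D^2f-2a\D f+(a^2-\D a)f\big\rangle_s=0 .
\end{equation}
On the other hand, $u$ has covariance $4sC$.  Write $f'$, $f''$ for
functional derivatives and a dot for integration.  Differentiating the
Gaussian average in Eq. (\ref{eqn:avg}) gives
\begin{equation}
  \label{eqn:heat}
  \frac{d}{ds}\langle f\rangle_s
  =2\big\langle C\cdot f''-2f'\cdot C\nu+cf\big\rangle_s ,
\end{equation}
where $c=2\int C(t,t)d\nu-\iint C\,d\nu\,d\nu-\frac14$.

We add twice Eq. (\ref{eqn:null}) to Eq. (\ref{eqn:heat}), using
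$\D^2f=f''\cdot(h\otimes h)+f'\cdot\D h$ and $\D(d\nu)=-2(h-a)d\nu$.
With $I_t=\int_0^tt'd\nu$, $m_2=\int t^2d\nu$, and $m_+=2\int
t\nu_td\nu$, the ingredients are
\begin{align}
  C\nu(t)&=I_t+t(1-\nu_t)-tm,\nonumber\\
  \D h(t)&=2I_t-\nu_t^2-2a\nu_t,\nonumber\\
  c&=-2m_2+m_++m^2-\tfrac14,\nonumber\\
  \D a&=-2m_2+m_++2am .
\end{align}
The coefficient of $f$ is $c+a^2-\D a=0$.  The coefficient of $f'$ is
\begin{equation}
  \label{eqn:fprime}
  -2C\nu+\D h-2ah=-C(t,t)-h(t)^2 .
\end{equation}
The coefficient of $f''$ is $C+h\otimes h$.  Finally, $f''$ consists of
the term with $\varphi''$ and a diagonal term $\delta(t-t')f'(t)$.
The latter cancels Eq. (\ref{eqn:fprime}), and
Eq. (\ref{eqn:mono}) follows.

Now take $g=(\cos2\pi qt,\sin2\pi qt)$ and
$\varphi=(\epsilon^2+|G|^2)^{1/2}$.  For $G\neq0$ the Hessian is at
least $\hat n\hat n^T/\varphi$, where $\hat n$ is a unit vector
orthogonal to $G$.  Let $w(t)=e^{u(t)}\hat n\cdot g(t)$.  Integrating
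Eq. (\ref{eqn:mono}) and letting $\epsilon\to0$, Fatou's lemma gives
\begin{equation}
  F_q(s_2)-F_q(s_1)\geq2\int_{s_1}^{s_2}\!ds\,
  \Big\langle\frac{w\cdot Cw}{|G|}\,1_{G\neq0}\Big\rangle_s>0 .
\end{equation}
The last inequality is strict because $C$ is positive definite and
$G\neq0$ has positive probability.

Thus $\Phi_1$ is continuous and strictly increasing, with
$\Phi_1(0)=0$ and, by Eq. (\ref{eqn:lnPhi}), $\Phi_1(\infty)=1$.  The
two sides of Eq. (\ref{eqn:RG}) are approximated by
$\Phi_1(W'^2L/16)$ and $\Phi_1(W^2L/8)$, uniformly for bounded
arguments.  For every $\tau>0$ a solution therefore exists at large
$L$, and
\begin{equation}
  \label{eqn:flow}
  W'/W\to\sqrt2 .
\end{equation}
Moreover $\Phi_1(\tau)>\Phi_1(\tau/2)$.  For any $0<\tau_1<\tau_2$ and
all large $L$, there is consequently no fixed point with
$\tau_1\leq W^2L/8\leq\tau_2$.  The analog of the G4 function,
$\log_2\{[1-\Phi_1(2\tau)]/[1-\Phi_1(\tau)]\}$, is strictly negative
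and tends to $-2$ at large $\tau$.

The same results justify the replacement of the Thouless number.  Let
$g_T$ be the mean of $\frac14\sum_n|E_n-E_n^{\rm A}|$, where
$E_n^{\rm A}$ are the ordered antiperiodic levels and $4$ is the clean
bandwidth.  By Floquet theory the sum is the measure of the energies
at which the transfer matrix has trace in $[-2,2]$.  Energies outside
the clean band contribute at most $2W\max|\xi_x|$, whose mean tends to
zero.  Inside the band the limiting trace is $2\cosh R_s\cos\theta$,
and averaging over a window of $\lambda$ makes $\theta$ uniform.
Hence
\begin{equation}
  g_T\to\int_0^\pi\frac{dk}\pi\,\sin k\;
  \E\arcsin\frac1{\cosh R_{s(k)}} .
\end{equation}
By the comparison theorem for diffusions, the radial process started
at the origin increases strictly in the stochastic order.  The limit
is thus strictly decreasing in $\tau$.  In the scaling limit $1-\bar
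Z_1$ is therefore a strictly increasing function of $g_T$, as HPY
observed.

\section{Real-space renormalization near the clean fixed point}
\label{sec:clean}

In this section $d$ is arbitrary, the disorder is normal, and $L$ runs
through the powers of two.  We show that the slope
$a_d(L)=\lim_{W\to0}\bar Z_1(W,L)/W$ exists, and that
\begin{equation}
  \label{eqn:slope}
  a_d(L)=L^{1-d/2}\big[C_d\ln L+C_d'+o(1)\big],\quad C_d>0 .
\end{equation}
By Eq. (\ref{eqn:RG}), the multiplier of the clean fixed point is then
\begin{equation}
  \label{eqn:mult}
  \lim_{W\to0}\frac{W'}W=\frac{a_d(L)}{a_d(L/2)}
  =2^{1-d/2}\Big[1+\frac{\ln2+o(1)}{\ln L}\Big].
\end{equation}

Let $\eta=2\pi/L$, and label plane waves by $k=\eta m$ with $m$ an
integer vector modulo $L$.  Let $\hat e$ be the first unit vector.
The inverse of the energy difference between $k+\eta\hat e$ and $k$ is
\begin{equation}
  z(k_1)=\big[4\sin(\eta/2)\sin(k_1+\eta/2)\big]^{-1},
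\end{equation}
which is finite since $L$ is even.  The operator
$S=\sum_kz(k_1)|k+\eta\hat e\rangle\langle k|$ satisfies
$[H_0,S]=e^{i\eta x_1}$.  As $[H,S]$ has zero expectation in an
eigenstate, we obtain the exact relation
\begin{equation}
  Z_1^{(n)}=-W\langle\psi_n|[V,S]|\psi_n\rangle .
\end{equation}
As $W\to0$, analytic perturbation theory shows that the $\psi_n$
converge to eigenvectors of $PVP$.  Here $P$ projects on an eigenspace
of $H_0$, which we call a shell.  By dominated convergence $a_d(L)$
exists and equals $L^{-d}\sum_n\E|T_n|$, where
\begin{equation}
  \label{eqn:T}
  T_n=\sum_{k,k'}\hat\psi_n(k')^*\hat\psi_n(k)
  \hat V(k'-k-\eta\hat e)\big[z(k_1)+z(-k_1')\big].
\end{equation}
The sums run over the shell.  The Fourier modes $\hat V(k)$ are normal
with variance $L^{-d}$, and independent apart from $\hat V(-k)=\hat
V(k)^*$.

For a shell of dimension $D$, the Cauchy-Schwarz inequality in $n$ and
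$\E\|PV|k\rangle\|^2=DL^{-d}$ give
\begin{equation}
  \label{eqn:shell}
  \sum_n\E|T_n|\leq(DL^{-d})^{1/2}\sum_k\big(|z(k_1)|+|z(-k_1)|\big).
\end{equation}
Note that $\sum_{m_1}|z|=O(L^2\ln L)$.  We use this bound to discard
exceptional shells.

The numbers $\cos\eta j$ with $0\leq j<L/4$ are linearly independent
over the rationals, because $\cos\eta$ has degree $L/4$.  An energy
thus fixes the cosines of the coordinates of $k$, except for those
that vanish or cancel in pairs.  If $p$ such pairs are possible, then
$D=O(L^p)$, and $O(L^{d-1-p})$ momenta of this kind have a given
$m_1$.  By Eq. (\ref{eqn:shell}), the shells with $p\geq1$ contribute
$O(L^{1/2-d/2}\ln L)$ to $a_d$, which is negligible.  Every other
shell is a single orbit under signed permutations of the coordinates.

For such an orbit, the coincidences among the modes in
Eq. (\ref{eqn:T}) and in $PVP$ are decided by which congruences
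\begin{equation}
  \label{eqn:cong}
  \sum_ia_im_i\equiv b\pmod L,\qquad|a_i|\leq4,\quad|b|\leq2,
\end{equation}
hold.  We call this list the type of $m$.  A coordinate is special if
it obeys such a congruence alone.  There are boundedly many special
values.

We discard the $m$ that obey a congruence involving several
coordinates, and those with two special coordinates.  They number
$O(L^{d-2})$ for each $m_1$.  We also discard the $m$ with a special
coordinate farther than $2$ from $0$ and $L/2$.  Such a value lies
near $\pm L/4$ or $\pm L/3$, where $z=O(L)$.  By
Eq. (\ref{eqn:shell}), all these momenta contribute $O(L^{-d/2}\ln
L)$.  For large $L$, the remaining types form a finite list that does
not depend on $L$.

On a remaining shell, $k-k'=2k''$ forces $k=k''=-k'$.  If $D>1$,
choose a potential containing only the modes $\pm2k$, with distinct
nonzero moduli.  Then $PVP$ splits into $2\times2$ blocks with
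eigenvalues $\pm|\hat V(2k)|$.  Its discriminant is thus a nonzero
polynomial, and its spectrum is almost surely simple.  The $\psi_n$
are then determined by $PVP$.  Since Eq. (\ref{eqn:T}) is linear in
$z$,
\begin{equation}
  \sum_n\E|T_n|=L^{-d/2}\mathcal N(z_1,\dots,z_d),
\end{equation}
where $z_i=(z(k_i),z(-k_i))$, and $\mathcal N$ is a seminorm that
depends only on the type.

If $m_i$ is special, $L^{-2}z_i$ converges.  The other arguments,
summed over the remaining coordinates, give a relative correction
$O(L^{-1}\ln L)$.  These types therefore add a constant to $C_d'$.

For the generic type, with no congruences, we write $\mathcal N$ as
the sum of its $d$ values with a single nonzero argument, plus a
remainder.  The remainder is bounded by a constant times the second
largest $|z_i|$, and so by a constant times $L\sum_{i<j}|\sin k_i\sin
k_j|^{-1/2}$.  This bound is integrable, so the Riemann sum of the
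remainder converges and again adds to $C_d'$.  In the single-argument
terms we use
\begin{equation}
  \frac{z_i}L=\frac{(1,-1)}{4\pi\sin k_i}+O\Big(\frac1{L\sin^2k_i}\Big).
\end{equation}
At distance $j$ from $0$ or $L/2$, the error contributes $O(j^{-2})$
to the average over $m_i$.  It has a limit for each $j$, so its sum
converges.  The average of $1/|\sin k_i|$ over the nonspecial $m_i$ is
$(2/\pi)\ln L+\mathrm{const}+o(1)$.  A generic orbit has $2^dd!$
points, so we arrive at Eq. (\ref{eqn:slope}) with
\begin{equation}
  C_d=\frac{d\;\mathcal N\big((1,-1),0,\dots,0\big)}{2\pi^2\,2^d\,d!} .
\end{equation}

To see that $C_d>0$, consider the term $k'=-k$ in Eq. (\ref{eqn:T}).
For a generic shell its mode $\hat V(-2k-\eta\hat e)$ is independent
of $PVP$ and of all other modes in the sum.  Its coefficient is
$2z(k_1)\hat\psi_n(k)^2$.  With the argument $((1,-1),0,\dots,0)$ this
is nonzero for some $k$ and $n$.  The conditional variance of that
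$T_n$ is positive, which completes the proof.

In 1D the multiplier tends to $\sqrt2$, in agreement with
Eq. (\ref{eqn:flow}).  In 2D it exceeds one for all large $L$, though
only by the logarithmic term.  Zero disorder is then repulsive, and an
attractive fixed point of the finite system can only lie at positive
$W$.  For $d\geq3$ the multiplier is below one, so the lowest
attractive fixed point is exactly zero once $L$ is large.  This
matches the HPY tables, in which the attractive fixed point is about
$0.06$ at $L=128$ in 2D and below $0.01$ at $L=24$ in 3D.

\section{Conclusions}
\label{sec:cnclsns}

We have found the law of the eigenstates of a weakly disordered ring
throughout the crossover from extended to localized behavior.  It
gives the polarization amplitude as a strictly increasing function of
$W^2L$, the renormalization step $W'=\sqrt2\,W$, and the exponents
$\beta=4$ and $\gamma=8$.  In all dimensions the multiplier of the
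clean fixed point tends to $2^{1-d/2}$.  Two is thus the marginal
dimension of the MTP scheme, as it is in G4.

The 1D statements concern the limit (\ref{eqn:limit}), followed by
$\tau\to\infty$ for the exponents.  We have not shown that they hold
uniformly up to $L=\infty$ at fixed $W$.  In 2D and 3D our result
concerns $W\to0$ at fixed size.  It does not locate the fixed points
at positive disorder, and it does not decide among the scenarios that
HPY list for their limits in 2D.

\end{document}
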